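# Optimal quadratic covariation estimation from noisy data at arbitrary observation times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every configuration of observation times, how accurately the quadratic covariation of a noisy semimartingale can be estimated. A closed-form estimator built from a forward and a backward Kalman filter is unbiased for all square-integrable martingales, and its variance is the exact finite-sample Cramér–Rao bound of the Gaussian model. The minimax risk has the order of the sum of squared lengths in an explicit partition of the time axis. A data-driven version satisfies a stable central limit theorem for Itô semimartingales with jumps and càdlàg volatility, assuming only a Lindeberg-type condition on the times. It attains the bound when there are no jumps. As an application, the known multivariate efficiency bound is attained under endogenous, non-synchronous sampling.

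*Keywords:* Cramér–Rao bound; jumps; Kalman filter; microstructure noise; non-synchronous observations; stable limit theorem; time endogeneity.

## 1. Introduction

Without observation errors, the realized variance of a continuous martingale is unbiased on any grid. Its variance has the order of the sum of the squared durations, and it is asymptotically normal when no duration dominates that sum. High-frequency prices, however, are noisy and non-synchronous. The estimators designed for them, such as those of [2, 6, 26], are justified only along special sequences of sampling schemes.

Limit theorems for the entire quadratic covariation in the presence of jumps and noise are given in [5, 14, 17]. Koike [17] aims at observation times that are as general as possible. He assumes that the rescaled conditional durations converge to an Itô semimartingale and that all durations are $o_p(n^{-\xi})$ for every $\xi<1$. He finds that irregularity and endogeneity then leave the limit law of the pre-averaging estimator unchanged.

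A second line of work concerns optimality. The univariate bound $8\sigma^3\eta\,n^{-1/2}$, where $\eta^2$ is the noise variance, is due to Gloter and Jacod [11] and Reiß [22]. Bibinger, Hautsch, Malec and Reiß [3] found the multivariate bound and an estimator attaining it. Altmeyer and Bibinger [1] extended the estimator to stochastic volatility, and Holtz [12] proved a convolution theorem; see [19] for parametric models. The times in [1, 3, 12] are quantiles of smooth distributions, and [3] raises the extension to endogenous times as an open question. In dimension one, [7, 13, 18] give efficient or nearly efficient versions of the standard estimators.

In these results the observations are spread almost evenly over each window of length $n^{-1/2}$. Here we remove that restriction and obtain the following.

1. For every finite set of times, the information bound and an estimator attaining it are given in closed form (Theorem 3.1).
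2. For every such set, the minimax risk is determined up to constants, together with a criterion for asymptotic normality (Theorem 3.2). Both have the same form as in the noiseless case, with the durations replaced by the lengths of certain *resolution intervals*.
3. A data-driven estimator satisfies a stable central limit theorem with jumps and stochastic volatility. No sampling intensity needs to exist, and the volatility needs no modulus of continuity (Theorem 3.3).
4. The bound of [3, 12] is attained for stopping times that may depend on the price and on the past noise (Theorem 3.4).

It turns out that irregularity does matter outside the setting of [17]. It can change the rate, and suitably spaced bursts of observations are strictly more informative than equally many equidistant ones.

Several ingredients are classical. Combining two filters is the smoothing device of Fraser and Potter [9]. Kalman filters have been applied to our problem through Gaussian likelihoods or filtered returns [8, 20, 24]. Best quadratic unbiased estimation goes back to Rao [21] and was studied for univariate integrated variance by Sun [25]. Blockwise adaptation is used in [7, 13, 22], and our separation of large and small jumps follows [15]. To our knowledge, formula (2.2) and its exact optimality are new.

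Section 2 defines the model and the estimators. Section 3 states the results, Section 4 gives examples, and Section 5 contains the proofs.

## 2. The set up

On a stochastic basis $(\Omega^{(0)},\mathcal F^{(0)},(\mathcal F^{(0)}_t),P^{(0)})$, consider a $d$-dimensional Itô semimartingale
$$X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+(\delta1_{\{|\delta|\le1\}})\star(\mu-\nu)_t+(\delta1_{\{|\delta|>1\}})\star\mu_t .$$
Here $\mu$ is a Poisson random measure with intensity $\nu=dt\otimes\lambda(dz)$, as in [15]. An asterisk denotes transposition, $y^{\otimes2}=yy^*$, and $|\cdot|$ is the Euclidean or Frobenius norm. We fix a symmetric matrix $A\ne0$, write $Q_A=\operatorname{tr}(AQ)$, and estimate $\operatorname{tr}(A[X,X]_1)$.

A *scheme* consists of deterministic times $0=t_0<\dots<t_N=1$ and matrices $C_i$ that select the components observed at $t_i$, possibly none. The data are
$$Y_i=C_iX_{t_i}+\epsilon_i,\qquad 1\le i<N.\tag{2.1}$$
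Put $\Delta_i=t_i-t_{i-1}$ and $x_i=X_{t_i}-X_{t_{i-1}}$. For the finite-sample theory we let $X_0=0$ and also observe $Y_N=X_1$, so that $C_N=I$ and $\epsilon_N=0$. This only strengthens the lower bounds. The data-driven estimator will not use these two values.

**The working model.** Fix a noise scale $\rho\in(0,1]$. The usual case is $\rho=1$; small $\rho$ is used in Theorem 3.4. Fix $\Lambda\ge2$, and let $\Theta$ be the set of measurable paths $\theta=(\Sigma_t,\Upsilon_t)$ of symmetric matrices with eigenvalues in $[1/\Lambda,\Lambda]$. Under $\mathbb P_\theta$, all $x_i$ and $\epsilon_i$ $(i<N)$, together with $x_N$, are independent centered Gaussian vectors with covariances
$$\Gamma_i=\int_{t_{i-1}}^{t_i}\Sigma_t\,dt,\qquad R_i=\rho^2C_i\Upsilon_{t_i}C_i^* .$$
We set $R_N=0$.

**The two-filter estimator.** Starting from $m_0=0$ and $P_0=0$, the forward filter is
$$P_i^-=P_{i-1}+\Gamma_i,\qquad K_i=P_i^-C_i^*(C_iP_i^-C_i^*+R_i)^{-1},\qquad D_i=K_iC_iP_i^-,$$
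$$m_i=m_{i-1}+K_i(Y_i-C_im_{i-1}),\qquad P_i=P_i^--D_i .$$
Starting from $\bar m_N=Y_N$ and $\bar P_N=\bar K_N=0$, the backward filter is
$$\bar K_i=\bar P_iC_i^*(C_i\bar P_iC_i^*+R_i)^{-1}\quad(i<N),\qquad \bar D_i=\bar K_iC_i\bar P_i,$$
$$\bar m_{i-1}=\bar m_i+\bar K_i(Y_i-C_i\bar m_i),\qquad \bar P_{i-1}=\bar P_i-\bar D_i+\Gamma_i .$$
Thus $m_i$ estimates $X_{t_i}$ from $Y_1,\dots,Y_i$, and $\bar m_i$ estimates it from $Y_{i+1},\dots,Y_N$. Our estimator is
$$Q=Q(\theta)=\sum_{i=1}^N\Big\{(\bar m_i-m_{i-1})^{\otimes2}-(\bar m_i-m_i)^{\otimes2}\Big\}.\tag{2.2}$$
It takes two passes through the data and requires no synchronization or bias correction.

**Resolution intervals.** Let $N^k(I)$ count the noisy observations of component $k$ in a set $I$. Let $\mathcal I_k$ be the partition of $(0,1]$ into the intervals $(a_{l-1},a_l]$, where $a_0=0$ and
$$a_l=1\wedge\inf\{t>a_{l-1}:(t-a_{l-1})\,N^k((a_{l-1},t])\ge\rho^2\}.$$
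Each $I\in\mathcal I_k$ has at most $\rho^2/|I|$ such observations in its interior. Each one but the last has $N^k(I)\ge\rho^2/|I|$. Let $\mathcal K$ be the set of indices of the non-zero columns of $A$, and put
$$v=\sum_{k\in\mathcal K}\sum_{I\in\mathcal I_k}|I|^2,\qquad h=\max_{k\le d}\max_{I\in\mathcal I_k}|I| .\tag{2.3}$$
Every interval $(t-3h,t]\subset(0,1]$ contains at least $\rho^2/h$ observations of each component. Let $\widetilde X_t$ be the vector of their averages, and set $\widetilde X_t=\widetilde X_{3h}$ for $t<3h$.

**The data-driven estimator.** Now let the scheme and $\rho$ depend on $n$. Choose $\kappa\ge h/(\rho\sqrt v)$ and an integer $J$, and put $\ell=h/\kappa$. Let $s_0=0$, let $s_1$ be the first $t_i\ge\ell$, and for $2\le j\le J$ let $s_j$ be the first $t_i\ge j/J$. Block $j$ is $(s_{j-1},s_j]$.

Set $\hat\theta_1=(I,I)$. For $j\ge2$, compute a constant parameter $\hat\theta_j=(\hat\Sigma_j,\hat\Upsilon_j)$ from the window $(s_{j-1}-\ell,s_{j-1}]$ as follows.

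- Divide the window into $p_n=\lceil\kappa^{-1/2}\rceil$ equal parts, and let $y_p$ be the increments of $\widetilde X$ over them. Set $\hat\Sigma_j=\ell^{-1}\sum_p\pi(y_p)^{\otimes2}$, where $\pi$ is the projection onto the ball of radius $r_n=\ell^{1/2}p_n^{-1/4}$.
- Let $\hat\Upsilon_j$ be diagonal. Its $k$th entry is the mean squared difference of consecutive observations of component $k$, divided by $2\rho^2$.

A singular estimate is replaced by $I$.

Extend block $j$ by a margin of length $h$ on each side, with no observations and with $\Sigma=I$. Treat $\widetilde X_{s_{j-1}}$ and $\widetilde X_{s_j}$ as exact values at the two ends, and subtract the first from the data. Let $Q_j$ be (2.2) for this *extended block*, computed with $\hat\theta_j$. The estimator is
$$\widehat Q=\sum_{j=1}^JQ_j .$$

## 3. Main results

### 3.1. Notation

Define
$$V(\theta)=\sum_{i=1}^N\Big\{2\operatorname{tr}(AD_iAD_i)+4\operatorname{tr}\big(AD_iA(P_i+\bar P_i)\big)\Big\}.\tag{3.1}$$
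Let $\mathcal C(\theta)$ be the covariance matrix of $Y=(Y_i)_{i\le N}$ under $\mathbb P_\theta$. Regarding $Q_A$ as a quadratic form in the data, put
$$\beta(\theta)=\sup_{y\ne0}|Q_A(y)|\big/\big(y^*\mathcal C(\theta)^{-1}y\big).$$

Let $\mathcal G$ be the family of laws of $Y$ under which the pairs $(x_i,\epsilon_i)$ are independent centered Gaussian vectors with arbitrary covariance matrices. The noise may thus be correlated with the current return, as in [16]. On $\mathcal G$ the target is $\psi=\sum_iE[x_i^*Ax_i]$, which equals $\int_0^1\operatorname{tr}(A\Sigma_t)\,dt$ under $\mathbb P_\theta$.

We write $V_j$ and $\mathcal C_j$ for $V$ and $\mathcal C$ on extended block $j$. The symbols $\lesssim$ and $\asymp$ hide constants that do not depend on the scheme, on $\rho$ or on $\theta\in\Theta$. Stable convergence with respect to $\mathcal F^{(0)}$ is written $\to^{d_s}$.

### 3.2. Assumptions

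The first two theorems need no assumption on the scheme. The third uses the following conditions.

**[A1]** $J\to\infty$ and $J\kappa^{1/4}\to0$. Unless $X$ is continuous, also $\kappa\log N\to0$.

**[A2]** The drift is locally bounded. Along a localizing sequence of stopping times, $|\delta(t,z)|\wedge1$ is bounded by deterministic functions in $L^2(\lambda)$. With $\Sigma=\sigma\sigma^*$ and a diagonal process $\Upsilon$, the process $\theta=(\Sigma,\Upsilon)$ is adapted and càdlàg, with no fixed time of discontinuity. Its values and left limits are positive definite.

**[A3]** An extension of the basis carries a filtration $\mathcal F^n_t\supset\mathcal F^{(0)}_t$ such that $\mathcal F_t^n$ and $\mathcal F^{(0)}$ are conditionally independent given $\mathcal F^{(0)}_t$. The data are
$$Y_i=C_i\Big(X_{t_{i-1}}+\int_{t_{i-1}}^{t_i}w_s\,dX_s\Big)+\epsilon_i,$$
where $w$ is an $(\mathcal F_t^n)$-predictable diagonal matrix with entries in $[0,1]$, and $\epsilon_i$ is $\mathcal F^n_{t_i}$-measurable. Given $\mathcal F^{(0)}\vee\mathcal F^n_{t_{i-1}}$, the vector $\epsilon_i/\rho$ has mean zero, covariance $C_i\Upsilon_i^nC_i^*$, and a fourth moment that is $O_p(1)$ uniformly in $i$. For each $\eta>0$, the number of $i$ with $|\Upsilon^n_i-\Upsilon_{t_i}|>\eta$ is $O_p(1)$.

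The standard model (2.1) is the case $w=I$, $\Upsilon_i^n=\Upsilon_{t_i}$.

For the fourth theorem, component $k$ is observed with errors $\epsilon_i^k$ at $(\mathcal F^n_t)$-stopping times $0<\tau^k_1<\tau_2^k<\cdots$, the filtration being as in [A3].

**[B1]** There is a diagonal process $G$ with the properties required of $\Upsilon$ in [A2] such that, for each $k$,
$$\sup_{0\le s<t\le1,\ t-s\le n^{-1/2}}\Big|\#\{i:s<\tau_i^k\le t\}-n\int_s^t\frac{du}{G_u^{kk}}\Big|=o_p\Big(\frac{\sqrt n}{\log^5n}\Big).$$

**[B2]** List all observations chronologically, breaking ties by component. The error at $\tau=\tau_i^k$ is $\mathcal F^n_\tau$-measurable. Condition on $\mathcal F^{(0)}$, on $\mathcal F^n_{\tau-}$, on the set of components observed at $\tau$, and on the errors listed earlier. Then the error has mean zero, variance $\Upsilon^{kk}_\tau$, and fourth moment bounded by a fixed finite $\mathcal F^{(0)}$-measurable variable.

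In this setting we first average the data. Put
$$N=\lceil\sqrt n\log^3n\rceil,\qquad t_l=l/N,\qquad \rho^2=N/n,\qquad q=\lceil\sqrt n/\log^5n\rceil .$$
With $\tau_i^k=0$ for $i\le0$, give the observation at $\tau_i^k$ the weight
$$(1+1/\log n)\,N(\tau_i^k-\tau^k_{i-q})/q .\tag{3.2}$$
In each cell $(t_{l-1},t_l]$, use these weights in order until their sum reaches one, shortening the last weight as needed. The weighted sums form $Y_l$. We compute $\widehat Q$ from $(Y_l)$, with $\kappa=h/(\rho\sqrt v)$ and $J=\lceil\kappa^{-1/8}\rceil$.

### 3.3. Results

**Theorem 3.1.** *Take any scheme and any $\theta\in\Theta$.*

(a) *Let $X$ be any square-integrable martingale for a filtration $(\mathcal F_t)$. Let $\epsilon_i$ be square-integrable and $\mathcal F_{t_i}$-measurable, with $E[\epsilon_i|\mathcal F_{t_{i-1}}]=0$. Then $EQ=E[X,X]_1$.*

*Suppose further that $d\langle X,X\rangle_t\le\Sigma_t\,dt$ and that, given $\mathcal F_{t_{i-1}}$ and $(X_s)_{s\le t_i}$, the error $\epsilon_i$ is centered with covariance at most $R_i$. Then*
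$$E\big(Q_A-\operatorname{tr}(A[X,X]_1)\big)^2\le V(\theta).$$

(b) *We have $\operatorname{Var}_\theta Q_A=V(\theta)$. Every estimator $\hat\psi$ that is unbiased on $\mathcal G$ satisfies*
$$\operatorname{Var}_\theta\hat\psi=V(\theta)+\operatorname{Var}_\theta(\hat\psi-Q_A).\tag{3.3}$$
*If at most one component is observed at each $t_i<1$, unbiasedness is needed only for noise independent of $X$.*

(c) *For $0<\varepsilon<1$, let $\mathcal G_\varepsilon$ consist of the laws in $\mathcal G$ with covariance between $(1-\varepsilon)\mathcal C(\theta)$ and $(1+\varepsilon)\mathcal C(\theta)$. With the infimum taken over all estimators,*
$$\frac{V}{(1-\varepsilon)^{-2}+4\pi^2\beta^2/(\varepsilon^2V)}\le\inf_{\hat\psi}\sup_{\mathcal G_\varepsilon}E(\hat\psi-\psi)^2\le\sup_{\mathcal G_\varepsilon}E(Q_A-\psi)^2\le(1+\varepsilon)^2V .$$

**Theorem 3.2.** *For every scheme and every $\theta\in\Theta$,*
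$$V(\theta)\asymp v\asymp\inf_{\hat\psi}\sup_{\theta'\in\Theta}E_{\theta'}(\hat\psi-\psi)^2,\qquad\beta(\theta)\lesssim h .$$
*The lower bound on the risk holds even if $\Upsilon=I$ is known.*

*If no diagonal entry of $A$ vanishes, then $\beta(\theta)\asymp h$. In that case, along any sequence of schemes, $(Q_A-\psi)/\sqrt V$ is asymptotically standard normal under $\mathbb P_\theta$ if and only if $h^2/v\to0$.*

By Theorem 3.1(c), $V(\theta)$ is therefore the sharp local asymptotic minimax risk in $\mathcal G$ whenever $h^2/v\to0$.

In the next theorem $\theta$ is the random path of [A2]. Let $\nabla_j$ be the gradient of $\operatorname{tr}(AQ_j)$ in the data of extended block $j$, with $\hat\theta_j$ held fixed. Put
$$\mathcal W_n=\sum_j\{\nabla_j^*\mathcal C_j(\theta)\nabla_j-V_j(\theta)\},\qquad\widehat{\mathcal W}_n=\sum_j\{\nabla_j^*\mathcal C_j(\hat\theta_j)\nabla_j-V_j(\hat\theta_j)\}.$$
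The second quantity depends only on the data.

**Theorem 3.3.** *Under* [A1]–[A3],
$$\frac{\widehat Q_A-\operatorname{tr}(A[X,X]_1)}{\sqrt{\mathcal W_n}}\to^{d_s}\zeta,$$
*where $\zeta$ is standard normal and independent of $\mathcal F^{(0)}$. The ratio $\mathcal W_n/v$ is bounded above and away from zero in probability.*

*If $X$ and $\theta$ have no common jumps, then $\widehat{\mathcal W}_n/\mathcal W_n\to^p1$. If $X$ is continuous, then also $\mathcal W_n/V(\theta)\to^p1$.*

**Theorem 3.4.** *Under* [A2], [B1] *and* [B2]*, the conclusions of Theorem 3.3 hold for the averaged data, with $\theta=(\Sigma,\Upsilon G)$ and $v\asymp n^{-1/2}$. If $X$ is continuous, then*
$$n^{1/4}\big(\widehat Q_A-\operatorname{tr}(A[X,X]_1)\big)\to^{d_s}\Big(8\int_0^1\operatorname{tr}(A\Sigma_tA\Pi_t)\,dt\Big)^{1/2}\zeta,\tag{3.4}$$
*where $\Pi_t$ is the positive definite solution of $\Pi_t(\Upsilon_tG_t)^{-1}\Pi_t=\Sigma_t$.*

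The variance in (3.4) is the efficiency bound established in [3, 12] for smooth deterministic sampling.

**Remark 3.1 (The condition on the times).** For $\rho=1$ and continuous $X$, [A1] can be met exactly when $h^2/v\to0$. This is the condition of Theorem 3.2. Jumps cost one logarithmic factor.

If $\mathcal I_k$ has $L+1$ intervals, summing $1/|I|$ over the first $L$ gives $L^2\le N$. Hence $v\gtrsim N^{-1/2}$. The condition $h=o(N^{-1/4}/\log N)$ is therefore sufficient, and one choice of $\kappa$ then serves all $A$.

**Remark 3.2 (Scope).** The information bounds refer to Gaussian noise. The sharp constant in Theorem 3.1(c) allows correlation between noise and returns, whereas Theorem 3.2 uses only independent noise.

For the contribution of large jumps we obtain the optimal order, but do not claim the optimal constant. Unlike [17], the limit theorems require non-degenerate $\theta$ and asymptotically diagonal noise covariance. Endogenous times are covered under [B1]; completely arbitrary times are taken to be exogenous.

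## 4. Examples of the observation times

**Example 4.1 (Regular sampling).** Let all components be observed at $t_i=i/N$, with $\rho^2N\to\infty$. Then $h\asymp v\asymp\rho/\sqrt N$. For càdlàg $\theta\in\Theta$, we show in Section 5.5 that
$$\frac{\sqrt N}{\rho}V(\theta)\to8\int_0^1\operatorname{tr}(A\Sigma_tA\Pi_t)\,dt,\qquad\Pi_t\Upsilon_t^{-1}\Pi_t=\Sigma_t .\tag{4.1}$$

In the next two examples $d=\rho=A=1$.

**Example 4.2 (Gaps and thin trading).** Remove an interval of length $g\le1/2$ from a regular grid. Then $h\asymp g+N^{-1/2}$ and $v\asymp g^2+N^{-1/2}$. The rate $N^{-1/4}$ survives exactly when $g=O(N^{-1/4})$. Normality survives exactly when $g=o(N^{-1/4})$.

Next let $t_i=(i/N)^{1/\alpha}$ with $\alpha\ge1$. Apart from the last one, the $l$th resolution interval has length of order $N^{-1/(\alpha+1)}l^{(1-\alpha)/(1+\alpha)}$. The minimax risk is therefore of order
$$N^{-1/2}\ \ (\alpha<3),\qquad N^{-1/2}\log N\ \ (\alpha=3),\qquad N^{-2/(\alpha+1)}\ \ (\alpha>3).$$
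The best unbiased estimator is asymptotically normal exactly when $\alpha\le3$.

**Example 4.3 (Bursts).** Let $\Sigma=\Upsilon=1$ and $H=2\sinh y$. Place bursts of about $H\sqrt N$ observations, each of negligible duration, at distance $H/\sqrt N$.

After $s\sqrt N$ observations of a burst, the periodic solutions of the filter recursions satisfy $\sqrt NP\to(e^{-y}+s)^{-1}$ and $\sqrt N\bar P\to(e^y-s)^{-1}$. Hence (3.1) gives
$$\sqrt N\,V\to4\cosh y+\frac4H\int_0^H\frac{ds}{(e^{-y}+s)^2(e^y-s)}=4\cosh y+\frac2{\cosh y}+\frac{2y}{\cosh^2y\,\sinh y}.$$
The limit tends to $8$ as $y\to0$, is about $7.77$ at $y=0.6$, and diverges as $y\to\infty$. The empirical distribution of the times is asymptotically uniform for every $y$. Thus the limiting sampling density does not determine the efficiency bound.

**Example 4.4 (Times driven by the noise).** Let $d=1$ and let the noise be i.i.d. Suppose each duration is $n^{-1}\varphi$ of the last observed return, where $\varphi$ is Lipschitz and lies between two positive constants. Then [B1] holds with $G=E\varphi(\epsilon_2-\epsilon_1)$.

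Indeed, over $O(\sqrt n)$ consecutive observations, deleting the increments of $X$ changes the sum of the values of $\varphi$ by $O_p(n^{1/4})$, uniformly, by the Cauchy–Schwarz inequality. Hoeffding's inequality applies to the remaining one-dependent sum. Such times are excluded in [17].

## 5. Proofs

We write $\|\cdot\|$ for the operator norm and $c$ for a small positive constant. Inserting a time with no observation changes neither $Q$ nor $V$; we call this *refining* the scheme. Two classical inequalities will be used.

- *Van Trees* [10]. Suppose a regular family indexed by $\tau\in[-a,a]$ has Fisher information at most $\mathcal J$. For the prior density $a^{-1}\cos^2(\pi\tau/2a)$, the quadratic Bayes risk is at least $(\mathcal J+\pi^2/a^2)^{-1}$.
- *Rademacher–Menshov* [23]. If $\|g_k-g_{k'}\|_{L^2}^2\le\sum_{k<p\le k'}c_p$ for $0\le k<k'\le N$, with $c_p\ge0$, then $\|\max_k|g_k-g_0|\|^2_{L^2}\lesssim\log^2(2N)\sum_pc_p$.

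### 5.1. Proof of Theorem 3.1

Put $u_i=m_i-m_{i-1}$, $e_i=X_{t_i}-m_i$ and $f_i=\bar m_i-X_{t_i}$. Then
$$e_i=(I-K_iC_i)(e_{i-1}+x_i)-K_i\epsilon_i,\qquad f_{i-1}=(I-\bar K_iC_i)f_i+\bar K_i\epsilon_i+x_i .$$
So $e_i$ and $u_i$ are linear in $(x_l,\epsilon_l)_{l\le i}$, while $f_i$ is linear in $(x_l,\epsilon_l)_{l>i}$.

The $i$th term of (2.2) equals $(e_{i-1}+x_i+f_i)^{\otimes2}-(e_i+f_i)^{\otimes2}$. Since $u_i=e_{i-1}+x_i-e_i$ and $e_0=e_N=0$, summation gives the pathwise identity
$$Q_A=\sum_ix_i^*Ax_i+2\sum_ie_{i-1}^*Ax_i+2\sum_iu_i^*Af_i .\tag{5.1}$$

**Part (a).** The last two sums contain only products of martingale differences with distinct indices. This proves unbiasedness.

Under the further assumptions, $(x_i,\epsilon_i)$ has conditional covariance at most $\operatorname{diag}(\Gamma_i,R_i)$. Applying martingale orthogonality twice bounds the second moment of the last two terms of (5.1), taken together, by its value under $\mathbb P_\theta$. That value is at most $\operatorname{Var}_\theta Q_A$, which equals $V$ by the next paragraph. The bound holds on every refinement. Let the mesh tend to zero and apply Fatou's lemma.

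**Part (b).** Work under $\mathbb P_\theta$ and put $g_l=\bar m_l-m_l=e_l+f_l$. Then
$$Q_A=\sum_lq_l,\qquad q_l=u_l^*A(u_l+2g_l).$$
The update $u_l$ has covariance $D_l$ and is uncorrelated with $Y_1,\dots,Y_{l-1}$. The vector $g_l$ has covariance $P_l+\bar P_l$ and is uncorrelated with $Y_1,\dots,Y_l$. Thus $u_l$ is independent of $g_l$ and of all later pairs $(u_{l'},g_{l'})$. The $q_l$ are therefore uncorrelated, and their variances add up to (3.1).

Put $\check Y_j=Y_j-C_jY_N$. We claim that
$$\operatorname{Cov}(\check Y_jY_i^*,Q_A)=0\qquad(i<j<N).\tag{5.2}$$
If $l\ge j$, then $Y_i$ is uncorrelated with $u_l$ and $g_l$.

If $l<j$, then $\check Y_j$ is uncorrelated with $u_l$ and $e_l$, because it involves only inputs with index at least $j$. It is also uncorrelated with $f_l$, which is the error of the best linear prediction of $X_{t_l}-X_1$ from $\check Y_{l+1},\dots,\check Y_{N-1}$.

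In both cases Wick's formula gives zero covariance with $q_l$. This proves (5.2).

Let $\mathcal L$ be the linear space of symmetric matrices that, read as covariances of $Y$, make $\check Y_j$ uncorrelated with $Y_i$ for all $i<j<N$. *Every positive definite element of $\mathcal L$ is the covariance of a law in $\mathcal G$.* To see this, take a Gaussian $Y$ with that covariance and, as in the Beveridge–Nelson decomposition [4], define
$$X_{t_i}=E[Y_N|Y_1,\dots,Y_i].$$
Then $E[Y_i|Y_1,\dots,Y_{i-1}]=C_iX_{t_{i-1}}$. Hence $x_i$ and $\epsilon_i=Y_i-C_iX_{t_i}$ are linear in the $i$th innovation of $Y$, and the pairs are independent.

Write $Q_A=Y^*\mathcal BY$ with $\mathcal B$ symmetric. We have $\mathcal C\in\mathcal L$, and (5.2) says that
$$\operatorname{Cov}(YY^*,Q_A)=2\mathcal C\mathcal B\mathcal C\in\mathcal L .$$
For small $|\tau|$, the covariance
$$\mathcal C_\tau=\mathcal C+2\tau\,\mathcal C\mathcal B\mathcal C$$
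therefore defines a law in $\mathcal G$. By (a), $\psi(\tau)=\operatorname{tr}(\mathcal B\mathcal C_\tau)=\psi(0)+\tau V$.

The likelihood ratio is $L^2$-differentiable at $0$, with score $Q_A-\psi(0)$. An unbiased $\hat\psi$ with finite variance thus has $\operatorname{Cov}(\hat\psi,Q_A)=V$. This is (3.3).

Suppose each $C_i$, $i<N$, has at most one row. For small $\tau$, choose symmetric $H_i$ close to $\operatorname{Cov}_\theta X_{t_i}$ with $H_iC_i^*=\operatorname{Cov}_\tau(Y_N,Y_i)$, and put $H_0=0$. Independent increments with covariances $H_i-H_{i-1}$ and independent errors with variances $\operatorname{Var}_\tau Y_i-C_iH_iC_i^*$ then realize $\mathcal C_\tau$.

**Part (c).** Let $\beta_r$ be the eigenvalues of $\mathcal C^{1/2}\mathcal B\mathcal C^{1/2}$, so that $V=2\sum\beta_r^2$ and $\beta=\max|\beta_r|$. For $|\tau|\le\varepsilon/(2\beta)$, the law with covariance $\mathcal C_\tau$ belongs to $\mathcal G_\varepsilon$. Its Fisher information is
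$$2\sum_r\beta_r^2(1+2\tau\beta_r)^{-2}\le(1-\varepsilon)^{-2}V .$$
The van Trees inequality gives the lower bound. The upper bound follows from unbiasedness, because $2\operatorname{tr}(\mathcal B\mathcal C'\mathcal B\mathcal C')$ is increasing in $\mathcal C'\ge0$. ∎

### 5.2. Estimates for the filters

This subsection concerns either the whole scheme or an extended block, of length $L\ge h$, with $\theta\in\Theta$.

We have $\Delta_i\le2h$. Compare each filter with a local average over an interval of length $3h$, or with a nearby exact end value. This gives the first bound below; the second follows by telescoping the recursions:
$$|P_i^-|+|\bar P_i|\lesssim h,\qquad\sum_{t_i\in I}(\operatorname{tr}D_i+\operatorname{tr}\bar D_i+\Delta_i)\lesssim h\quad\text{if }|I|\le h.\tag{5.3}$$
In particular, $V\lesssim hL$.

Define the normalized inputs $\xi_i=(x_i/\sqrt{\Delta_i},\,\epsilon_i/\rho)$. By (5.1), $Q_A=\xi^*B\xi$ with $B=B^0+T+T^*$. Here $B^0$ has diagonal blocks $\operatorname{diag}(\Delta_iA,0)$, and the strictly lower block triangular matrix $T$ is given by
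$$\langle T\xi,\xi'\rangle=\sum_ie_{i-1}(\xi)^*Ax_i(\xi')+\sum_iu_i(\xi)^*Af_i(\xi').\tag{5.4}$$
Let $\Omega$ be the block diagonal covariance of $\xi$ under $\mathbb P_\theta$, and put $|y|^2_\Omega=y^*\Omega y$. Then $V=2\operatorname{tr}(B\Omega B\Omega)\asymp|B|^2$.

**Lemma 5.1.** (a) *If $\theta'\le\alpha\theta$, then $V(\theta')\le\alpha^2V(\theta)$. If also $\theta\le\alpha\theta'$, then $|B(\theta')-B(\theta)|^2\lesssim(\alpha^4-1)V(\theta)$.*

(b) *For any division into $J$ blocks, $|V(\theta)-\sum_jV_j(\theta)|\lesssim Jh^2$.*

*Proof.* (a) By (3.3), $V(\theta')\le\operatorname{Var}_{\theta'}Q_A(\theta)\le\alpha^2V(\theta)$. Similarly,
$$\operatorname{Var}_\theta\big(Q_A(\theta')-Q_A(\theta)\big)=\operatorname{Var}_\theta Q_A(\theta')-V(\theta)\le\alpha^2V(\theta')-V(\theta).$$

(b) Let $P,P'$ solve the same forward recursion on a block starting at $s$, and let both be $O(h)$. The update $P\mapsto(P^{-1}+C^*R^{-1}C)^{-1}$ preserves the inequality $P'\ge\alpha P$ for $\alpha\in[0,1]$. Since $\Gamma_i\ge(c\Delta_i/h)P_i^-$, the prediction step multiplies $1-\alpha$ by at most $1-c\Delta_i/h$.

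Starting from $\alpha=0$ and using symmetry, we obtain
$$|P_i-P_i'|+|P_i^--P_i'^-|\lesssim he^{-c(t_i-s)/h}.$$
The same holds for $\bar P$, measured from the right end of the block.

Now $V=\sum_i\operatorname{tr}(AD_iAU_i)$ with $U_i=2P_i^-+2P_i+4\bar P_i$. By (5.3), changing $U$ to $U'$ on the block costs $O(h^2)$. Moreover,
$$D_i-D_i'=(P_{i-1}-P'_{i-1})-(P_i-P'_i),$$
and $U'$ has variation $O(h)$ on intervals of length $h$. Summation by parts shows that changing $D$ to $D'$ also costs $O(h^2)$. The terms at exact end points are $O(h^2)$. ∎

**Lemma 5.2.** $\|T\|+\|B\|\lesssim h$.

*Proof.* Let $z_i$ be the standardized innovation of the forward filter, so that $|u_i|^2\le\operatorname{tr}(D_i)|z_i|^2$. Put
$$a_i=e_i^*P_i^{-1}e_i,\qquad a_i^-=(e_{i-1}+x_i)^*(P_i^-)^{-1}(e_{i-1}+x_i),$$
with $a_0=a_N=0$. For every deterministic input,
$$a_i^-\le\frac{a_{i-1}}{1+c\Delta_i/h}+2x_i^*\Gamma_i^{-1}x_i,\qquad a_i+|z_i|^2=a_i^-+\epsilon_i^*R_i^{-1}\epsilon_i,\tag{5.5}$$
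where the last term is absent for $i=N$.

For the inequality, apply $(y+y')^*(F+F')^{-1}(y+y')\le y^*F^{-1}y+y'^*F'^{-1}y'$ with $F=P_{i-1}+\Gamma_i/2$ and $F'=\Gamma_i/2$. For the equality, $(e_i,z_i)$ is an invertible linear image of $(e_{i-1}+x_i,\epsilon_i)$ with covariance $\operatorname{diag}(P_i,I)$. Such maps preserve Mahalanobis norms.

It follows that $\sum|z_i|^2\lesssim|\xi|^2$ and
$$a_i+a_i^-\lesssim\sum_{l\le i}e^{-c(t_i-t_l)/h}|\xi_l|^2 .$$
The vector $f_i$ is the prediction error of the filter run in reversed time. Summing over consecutive intervals $I$ of length $h$, we obtain
$$\sum_I\max_{t_i\in I}(|e_i|^2+|f_i|^2)\lesssim h|\xi|^2 .$$
By (5.3), both $\sum\Delta_i|e_{i-1}|^2$ and $\sum\operatorname{tr}(D_i)|f_i|^2$ are $O(h^2|\xi|^2)$. Apply the Cauchy–Schwarz inequality to (5.4), and note that $\|B^0\|\lesssim h$. ∎

The next lemma ensures that no single error interacts strongly with a jump.

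**Lemma 5.3.** *Let $B^{x\epsilon}_{li}$ be the block of $B$ linking $x_l$ with $\epsilon_i$, and let $N$ refer to the unrefined scheme. Then*
$$\sum_l\max_i|B^{x\epsilon}_{li}|^2\lesssim L\,h^2\rho^{-2}\log^2(2N).$$

*Proof.* The left side is unchanged by refinement. Rearranging (2.2) gives
$$Q=\sum_{i=1}^{N-1}(\bar m_i-m_{i-1})^{\otimes2}-\sum_{i=1}^{N-2}(\bar m_i-m_i)^{\otimes2},$$
which is invariant under time reversal. It therefore suffices to consider $l>i$.

Take an input consisting of one error $\epsilon_i$ of length $\rho$. Since $K_i=P_iC_i^*R_i^{-1}$, we have $a_i\lesssim h/\rho^2$. By (5.5), for $k\ge i$,
$$a_k+\sum_{k'>k}|z_{k'}|^2\lesssim h\rho^{-2}e^{-c(t_k-t_i)/h}.$$
Use $u_i=-e_i$, (5.3), and the Cauchy–Schwarz inequality on intervals of length $h$. This gives $\max_k|e_k|+\sum_k|u_k|\lesssim h/\rho$. With $\Psi_{kl}=\partial f_k/\partial x_l$, formula (5.4) yields
$$|B^{x\epsilon}_{li}|\lesssim\sqrt{\Delta_l}\,(h/\rho)\big(1+\max_k|\Psi_{kl}|\big).$$

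We have $\sum_l\Delta_l|\Psi_{kl}|^2\lesssim E_\theta|f_k|^2\lesssim h$. The backward updates are uncorrelated with covariances $\bar D_p$, so
$$\sum_l\Delta_l|\Psi_{kl}-\Psi_{k'l}|^2\lesssim E_\theta|f_k-f_{k'}|^2\lesssim\sum_{k<p\le k'}(\operatorname{tr}\bar D_p+\Delta_p).$$
Apply the Rademacher–Menshov inequality to the indices $k$ in each interval of length $h$, and sum over these intervals. We obtain $\sum_l\Delta_l\max_k|\Psi_{kl}|^2\lesssim L\log^2(2N)$. ∎

### 5.3. Proof of Theorem 3.2

*Upper bound.* For $t_i\in I\in\mathcal I_k$, let $r_i^k=r(I)$ be the total length of $I$ and its neighbours. Comparison with the average over a neighbour, or with an exact end value, gives $(P_i^-)^{kk}+\bar P_i^{kk}\lesssim r_i^k$. Hence
$$V\lesssim\sum_{k,k'\in\mathcal K}\sum_iD_i^{kk}r_i^{k'},\qquad\sum_{i=i_1}^{i_2}D_i^{kk}\lesssim r_{i_1}^k+t_{i_2}-t_{i_1}.$$

The indices with $r_i^{k'}\le r_i^k$ contribute $O(\sum_{I\in\mathcal I_k}r(I)^2)$. For the other indices, fix $I'\in\mathcal I_{k'}$ and apply the second bound from the first such index in $I'$. Their contribution within $I'$ is $O(r(I')^2)$. Thus $V\lesssim v$.

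By Theorem 3.1(a) and Lemma 5.1(a), the minimax risk is at most $V(\Lambda I,\Lambda I)\asymp V(\theta)$.

*Lower bound.* Fix $k\in\mathcal K$ and let $\Upsilon=I$. Let the other components be independent standard Brownian motions, and let $W^k$ be a further one. On $I\in\mathcal I_k$, introduce a parameter $|\tau_I|\le1/4$ as follows:

- If $A^{kk}\ne0$, put $dX^k=\sqrt{1+\tau_I}\,dW^k$.
- Otherwise choose $k'$ with $A^{kk'}\ne0$, and put $dX^k=\tau_I\,dX^{k'}+dW^k$.

In both cases the parameter lies in $\Theta$, and $\psi$ is a constant plus a fixed non-zero multiple of $\sum_I\tau_I|I|$.

Reveal the paths of the other components, and reveal $X^k$ at the partition points. The experiment splits into independent experiments, one for each $I$. Each contains the increment of $X^k$ over $I$ and noisy values of a bridge.

The increment has bounded Fisher information. There are at most $\rho^2/|I|$ interior observations, so the covariance matrix of a standard bridge at these times has trace at most $\rho^2$. The noisy bridge values therefore have Fisher information at most $1/2$ in the first case and at most $1$ in the second.

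Under independent priors the Bayes risks add. The van Trees inequality bounds their sum below by $c\sum_{I\in\mathcal I_k}|I|^2$. Maximizing over $k\in\mathcal K$ completes the chain of equivalences.

*The size of $\beta$.* Lemma 5.2 gives $\beta\lesssim h$. Let $I\in\mathcal I_k$ have length $h$, and let $y$ be the noiseless data produced by a unit step of component $k$ inside $I$. By (5.1), $Q_A(y)=A^{kk}$.

The same data arise from a path that rises linearly over $I$, with errors bounded by one at the interior observations. That input has $|\xi|^2\le2/h$, so $y^*\mathcal C^{-1}y\lesssim1/h$. Hence $\beta\gtrsim|A^{kk}|h$.

Finally, $Q_A-\psi$ is a weighted sum of independent centered $\chi_1^2$ variables with weights $\beta_r$. After standardization, such a sum is asymptotically standard normal exactly when $\beta^2/V\to0$. ∎

### 5.4. Proof of Theorem 3.3

#### 5.4.1. Localization and the preliminary estimators

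We localize as in Section 4.4.1 of [15]. We may then assume that $b$ is bounded, $\theta\in\Theta$, and $|\delta(t,z)|\le\gamma(z)$ for a bounded $\gamma\in L^2(\lambda)$. We may also assume that the conditional fourth moments of $\epsilon_i/\rho$ are bounded.

In doing so we modify $\theta$ by a continuous projection, which creates no discontinuities. Errors occurring after the localizing time are replaced by conditionally Gaussian ones.

Write $X=X_0+\int b'\,dt+M+Z$, where $b'$ is bounded, $M=\int\sigma\,dW$ and $Z=\delta\star(\mu-\nu)$. Put
$$E_m=\{\gamma>1/m\},\qquad\gamma_m=\int_{E_m^c}\gamma^2\,d\lambda\to0,\qquad v_j=V_j(I,I).$$
Since $v\lesssim h$, the choice of $\kappa$ and Lemma 5.1 give
$$h\le\kappa\sqrt v,\qquad h/\rho^2\lesssim\kappa^2,\qquad\ell\lesssim\kappa,\qquad\sum_jv_j\asymp v,\qquad v_1\lesssim h\ell\le\kappa v.\tag{5.6}$$
We also have $E|\widetilde X_t-X_t|^2\lesssim h$.

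**Lemma 5.4.** *Uniformly in $j\ge2$, the estimates $\hat\Sigma_j$ and $\hat\Upsilon_j^{kk}$ differ by $o_p(1)$ from averages of $\Sigma$ and $\Upsilon^{kk}$ over their window.*

*Proof.* Write $y_p=M_p+Z_p+y_p'$, where $M_p$ and $Z_p$ are increments of $M$ and $Z$. Then
$$|\pi(y_p)-M_p|\le|y_p'|+|M_p|^2/r_n+|Z_p|\wedge2r_n .$$
The first two terms have expected sums of squares $O(\ell\kappa^{1/4})$.

Splitting $Z$ at $E_m$ bounds the conditional mean of $|Z_p|^2\wedge4r_n^2$ by a constant times $(\ell/p_n)(\gamma_m+o(1))$. Here the $o(1)$ is deterministic for each $m$. The sum of these variables, centered by their conditional means, has variance $O(r_n^2\ell)=O(\ell^2\kappa^{1/4})$.

Also, $\sum_pM_p^{\otimes2}-\int\Sigma\,dt$ has variance $O(\ell^2/p_n)$. Since $J\kappa^{1/4}\to0$, a union bound proves the claim for $\hat\Sigma_j$.

The window contains at least $c\ell\rho^2/h^2\gtrsim\kappa^{-3}$ observations of each component. The squared signal differences contribute $O(\kappa^2)$ in mean to $\hat\Upsilon_j^{kk}$. The squared noise differences contribute an average of the $(\Upsilon_i^n)^{kk}$, plus martingale terms of variance $O(\kappa^3)$. Conclude by the Cauchy–Schwarz inequality, a union bound and [A3]. ∎

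After enlarging $\Lambda$ and projecting, we may assume that $\hat\theta_j\in\Theta$. It is $\mathcal F^n_{s_{j-1}}$-measurable.

Let $\omega_j$ be the supremum of $|\theta_t-\hat\theta_j|$ over the closure of block $j$. As $\theta$ has no fixed discontinuity, its oscillation over shrinking intervals tends to zero in $L^2$, uniformly in their position. Hence
$$\sum_jv_j\|\omega_j\|_{L^2}=o(v).\tag{5.7}$$
Moreover, $\omega_j\to^p0$ for the block containing any given random continuity point of $\theta$ in $(0,1]$.

#### 5.4.2. Reduction to a deterministic quadratic form

Let $B,T,\Omega$ now be direct sums over the extended blocks, with $B,T$ computed from $\hat\theta_j$ and $\Omega$ from the true path. Then
$$\widehat Q_A=\xi^*B\xi,\qquad\mathcal W_n=4|B\xi|_\Omega^2-\sum_jV_j(\theta).$$

Let $\xi',\xi''$ be martingale difference sequences with conditional covariances bounded by $a'I$ and $a''I$. Each block of $B$ is known when that block starts, so
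$$E\langle T\xi',\xi''\rangle^2\le a'a''E|T|^2,\qquad E|B\xi'|^2\le a'E|B|^2 .\tag{5.8}$$

*Step 1: margins, drift and diagonal.* Regard $-C_i\int(I-w)\,dX$ as an additional error. Write $\xi=\xi^\sharp+\xi^r$, where $\xi^\sharp$ collects the martingale inputs and $\xi^r$ collects the margins and the drift terms.

We have $|\xi^r|^2=O_p(J)$. By Lemma 5.2, both $\xi^{r*}B\xi^r$ and $|B\xi^r|$ are $O_p(Jh)=o_p(\sqrt v)$.

The cross term $\langle B\xi^\sharp,\xi^r\rangle$ is also $o_p(\sqrt v)$. Indeed, $|B\xi^\sharp|=O_p(\sqrt v)$, and the three parts of $\xi^r$ are handled as follows.

- Each margin coordinate of $B\xi^\sharp$ has $L^2$ norm $O(h)$. The margins thus contribute $O_p(Jh)$.
- The drift part of the additional error has squared norm $O(h/\rho^2)=o(1)$.
- The input $\xi^g$ generated by a drift $g$ is linear in $g$, with $|\xi^g|\le\|g\|_{L^2[0,1]}$. For deterministic $g$, we have $E\langle B\xi^\sharp,\xi^g\rangle^2\lesssim h^2\|g\|_{L^2}^2$. Approximate $b'$ in $L^2[0,1]$ by a finite expansion in a deterministic basis.

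The martingale part of the additional error has normalized conditional covariance $O(h/\rho^2)=o(1)$. Since $B^0$ vanishes on noise coordinates, (5.8) shows that this part is negligible too.

Only the input $\xi^\circ$ generated by $M+Z$ and $\epsilon$ remains. For each $n$, refine the scheme so finely that:

- its realized covariance is within $o_p(\sqrt v)$ of $[X,X]_1$, and $|B^0|^2=o(v)$;
- $\max_i\sqrt{\Delta_i}$ times the largest second derivative of $\operatorname{tr}(AQ_j)$ in the variables $x_l$, over all $j$ and all parameters in $\Theta$, is $o(\sqrt v)$.

The second requirement can be met because those derivatives are unaffected by refinement. At an inserted time $t$ we use the $\sigma$-field $\mathcal F_t^{(0)}\vee\mathcal F^n_{t'}$, where $t'$ is the preceding original time.

Delete $B^0$ and the margin rows and columns, whose squared Frobenius norm is $o(v)$. From now on $B=T+T^*$, and
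$$\widehat Q_A-\operatorname{tr}(A[X,X]_1)=\xi^{\circ*}B\xi^\circ+o_p(\sqrt v),\qquad\mathcal W_n=4|B\xi^\circ|^2_\Omega-\sum_jV_j(\theta)+o_p(v).$$

*Step 2: estimated parameters and small jumps.* Given $\varepsilon>0$, choose an adapted step process $\theta^\circ\in\Theta$, on a fixed grid and with finitely many values, such that $\sup_t\|\theta_t-\theta_t^\circ\|_{L^2}\le\varepsilon$. Let $B^\circ$ use $\theta^\circ_{s_{j-1}}$ on block $j$, and let $B(\theta)$ use the true path. Lemma 5.1(a) and (5.7) give
$$E|B-B^\circ|^2+E|B(\theta)-B^\circ|^2\lesssim(\varepsilon+o(1))v .$$

By (5.8), we may replace $B$ by $B^\circ$ and delete the compensated jumps with marks outside $E_m$. We may also replace $\sum_jV_j(\theta)$ by $2\operatorname{tr}(B^\circ\Omega B^\circ\Omega)$. Relative to $\sqrt v$ and $v$, the errors vanish in probability when $n\to\infty$ and then $\varepsilon\to0$, $m\to\infty$.

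The compensator of the remaining jumps is a drift, and is removed as in Step 1. Stable convergence can be checked separately on each of the finitely many atoms generated by $\theta^\circ$. We may thus assume that $B$ is deterministic, with $|B|^2\asymp v$ and blocks $|B_j|^2\lesssim v_j$.

Let $S_r$ be the jump times of $1_{E_m}\star\mu$ in $(0,1]$. Let $\iota(t)y$ be the input of a step of size $y$ at time $t$, and put $\xi^d=\sum_r\iota(S_r)\Delta X_{S_r}$. Let $\xi^c$ be the input generated by $M$ and $\epsilon$.

With probability tending to one, the $S_r$ lie in different blocks, and then $\xi^{d*}B\xi^d=0$. It remains to study
$$\langle H,\xi^c\rangle,\quad H=2T\xi^c+2B\xi^d,\qquad\mathcal W'=4|B(\xi^c+\xi^d)|^2_\Omega-2\operatorname{tr}(B\Omega B\Omega).$$

#### 5.4.3. The variance

Let $\mathcal S$ be the $\sigma$-field generated by the restriction of $\mu$ to $\mathbb R_+\times E_m$. Add $\mathcal S$ at time zero to our discrete filtration, and call the result $(\mathcal H_i)$.

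The process $M$ remains a martingale with the same bracket ([15], Proposition 2.1.10). By [A3], $\xi^c$ is an $(\mathcal H_i)$-martingale difference sequence with bounded conditional fourth moments. Its conditional covariance is $E[\Omega_i^n|\mathcal H_{i-1}]$, where $\Omega^n$ is $\Omega$ with $\Upsilon_i^n$ in place of $\Upsilon_{t_i}$.

For $F=T$ or $F=B$, we claim that
$$|F\xi^c|^2_\Omega=\operatorname{tr}(F^*\Omega F\Omega)+o_p(v).\tag{5.9}$$
By Burkholder's inequality, $\||(F\xi^c)_i|^2\|_{L^2}$ is bounded by a constant times the squared norm of the $i$th block row of $F$. Approximating $\theta$ by a step process as in Step 2, we may therefore replace the outer matrix $\Omega$ by a deterministic $\Omega'$.

The matrix $F'=F^*\Omega'F$ satisfies $\|F'\|\lesssim h^2$ and $|F'|\lesssim h\sqrt v$. Thus $\xi^{c*}F'\xi^c-\operatorname{tr}(F'\Omega^n)$ is a martingale sum with $L^2$ norm $O(h\sqrt v)=o(v)$. By [A3], replacing $\Omega^n$ by $\Omega$ costs $O(\eta v)+O_p(h^2)$ for each $\eta>0$. This proves (5.9).

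The $S_r$ form a Poisson process, so
$$E\sum_r|B\iota(S_r)|^2\le\lambda(E_m)|B|^2 .$$
The same calculation with Lemma 5.3 bounds the largest noise coordinate of $B\iota(S_r)$ by $O_p(\kappa\sqrt v\log N)$. Its other coordinates are $o(\sqrt v)$ by the choice of refinement. Also, $\sum_iE|(T\xi^c)_i|^4\lesssim h^2v$. Hence, by [A1],
$$|H|=O_p(\sqrt v),\qquad\max_i|H_i|=o_p(\sqrt v).\tag{5.10}$$

The vector $B\xi^d$ is supported on the blocks containing an $S_r$. On those blocks, $F\xi^c$ has expected squared norm of order at most
$$\lambda(E_m)\sum_jv_j(s_j-s_{j-1})=o(v).$$
Cross terms are therefore negligible. Since $\operatorname{tr}(B\Omega B\Omega)=2\operatorname{tr}(T^*\Omega T\Omega)$, both $|H|^2_\Omega$ and $\mathcal W'$ equal
$$2\operatorname{tr}(B\Omega B\Omega)+4|B\xi^d|_\Omega^2+o_p(v).\tag{5.11}$$
The first term is at least $cv$, with $c$ independent of $\varepsilon$ and $m$.

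#### 5.4.4. Stable convergence

For an arbitrary scheme, (5.11) divided by $v$ need not converge. We approximate it by variables known at time zero.

Fix $\eta\in(0,1)$. In the first term of (5.11), round $\theta$ to a step process with finitely many values. In the second, retain a large fixed number of jumps and round their sizes. Within the block of $S_r$, replace $\theta$ by rounded values of $\theta_{S_r-}$ before $S_r$ and of $\theta_{S_r}$ after it.

This gives a finite $\mathcal F^{(0)}$-measurable partition $\{O\}$, independent of $n$. For each $O$ it gives an $\mathcal S$-measurable variable $\mathcal W^O\ge cv$. It also gives a predictable vector $H^O$, defined like $H$ with deterministic jump sizes.

Each $\iota(S_r)^*B\xi^c$ is $O_p(\sqrt v)$. With fine enough rounding, the following therefore holds on every $O$, outside an event of total probability at most $\eta+o(1)$:
$$\Big|\frac{\mathcal W'}{\mathcal W^O}-1\Big|+\Big|\frac{|H^O|_\Omega^2}{\mathcal W^O}-1\Big|+\Big|\frac{\langle H,\xi^c\rangle}{\sqrt{\mathcal W'}}-\frac{\langle H^O,\xi^c\rangle}{\sqrt{\mathcal W^O}}\Big|\le\eta.\tag{5.12}$$

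Fix $O$ and $a\in\mathbb R$. Put $g_i=aH_i^O/\sqrt{\mathcal W^O}$. Replace $g_i$ by zero from the first index at which $\sum_{l\le i}|g_l|^2>2\Lambda a^2$ or $|g_i|>\eta_n$.

The bounds (5.10) also hold for $H^O$. If $\eta_n\to0$ slowly enough, then on $O$ and under (5.12) this stopping occurs with probability $o(1)$.

Define
$$\phi_i=E[e^{\mathrm ig_i^*\xi^c_i}|\mathcal H_{i-1}],\qquad\mathcal E_i=\prod_{l\le i}e^{\mathrm ig_l^*\xi_l^c}/\phi_l .$$
This martingale is bounded by a constant that does not depend on $O$ or $\eta$. Taylor's formula gives
$$\prod_i\phi_i=\exp(-|g|_\Omega^2/2)+o_p(1).\tag{5.13}$$
Here we replaced $E[\Omega_i^n|\mathcal H_{i-1}]$ by $\Omega_i^n$, at the cost of a martingale sum with $L^2$ norm $O(\eta_n)$, and then used [A3].

Let $U$ be bounded and $\mathcal F^{(0)}$-measurable. We show that the terminal value $\mathcal E$ satisfies
$$E[U\mathcal E]\to EU.\tag{5.14}$$
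Let $(U_t)$ be the martingale closed by $U$ in the filtration $(\mathcal F_t^{(0)})$ enlarged by $\mathcal S$. Conditional independence gives $U_{t_i}=E[U|\mathcal H_i]$. Hence
$$E[U\mathcal E]-EU=\sum_iE\big[(U_{t_i}-U_{t_{i-1}})(\mathcal E_i-\mathcal E_{i-1})\big].$$

Replacing $\mathcal E_i-\mathcal E_{i-1}$ by $\mathrm i\mathcal E_{i-1}g_i^*\xi_i^c$ costs $O((E\sum|g_i|^4)^{1/2})=O(\eta_n)$. The noise coordinates contribute zero by [A3]. What remains is
$$\mathrm i\,E\int_0^1\mathcal E'_t\,\mathsf H_t^*\alpha_t\,dt,\qquad\alpha_t=d\langle M,U\rangle_t/dt\in L^2(dt\otimes P).$$
On $(t_{i-1},t_i]$, the process $\mathcal E'$ equals $\mathcal E_{i-1}$ before stopping and zero afterwards. The process $\mathsf H$ is the $x$-part of $aH_i^O/\sqrt{\Delta_i\mathcal W^O}$.

Both summands of $\mathsf H$ are bounded in $L^2(dt\otimes P)$. The summand coming from the jumps is supported on a set of vanishing measure, so it contributes $o(1)$.

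The other summand is centered given the past at the start of its block. Let $\delta_n$ be the largest block length. This summand is then orthogonal to $\mathcal E'_{t-\delta_n}\alpha_{t-\delta_n}$, taken as zero for $t\le\delta_n$.

The shifted process differs from $\mathcal E_t'\alpha_t$ by $o(1)$ in $L^2(dt\otimes P)$. Indeed, translation is continuous in $L^2$, the process $\mathcal E'$ is bounded, and martingale orthogonality gives
$$\int_0^1E|\mathcal E'_t-\mathcal E'_{t-\delta_n}|^2\,dt\lesssim\delta_n .$$
This proves (5.14).

Apply (5.14) to $U1_O$, sum over $O$, and use (5.12) and (5.13). Letting $\eta\to0$ gives
$$E\big[U\exp(\mathrm ia\langle H,\xi^c\rangle/\sqrt{\mathcal W'})\big]\to e^{-a^2/2}EU .$$
Together with Section 5.4.2 and (5.11), this proves the stable limit and the bounds on $\mathcal W_n/v$.

Finally, Lemma 5.1(a) gives, for the original matrices and inputs,
$$|\widehat{\mathcal W}_n-\mathcal W_n|\lesssim\sum_j\omega_j(|B_j\xi|^2+v_j).$$
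By Steps 1 and 2, we may again take $B$ deterministic and $\xi=\xi^c+\xi^d$. Since $\||B_j\xi^c|^2\|_{L^2}\lesssim v_j$, (5.7) disposes of $\xi^c$ and $v_j$. The contribution of $\xi^d$ is $o_p(v)$ when $\theta$ is continuous at the jumps of $X$.

If $X$ is continuous, then (5.11), Step 2 and Lemma 5.1(b) give $\mathcal W_n=V(\theta)+o_p(v)$. ∎

### 5.5. Proofs of (4.1) and Theorem 3.4

By Lemma 5.1 and uniform approximation by step functions, it suffices to prove (4.1) for constant $\theta$. Diagonalizing $\Sigma$ and $\Upsilon$ simultaneously reduces the stationary filter equations to scalar quadratic equations. Their solutions satisfy
$$D=\Sigma/N,\qquad P,\bar P=(\rho/\sqrt N)(\Pi+o(1)).$$
By the proof of Lemma 5.1(b), substituting them in (3.1) costs $O(h^2)$. This gives (4.1).

For Theorem 3.4, Example 4.1 gives $h\asymp v\asymp n^{-1/2}$ and $\kappa\asymp\log^{-3/2}n$. Thus [A1] holds. It remains to verify [A3].

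Fix $k$ and drop it from the notation. By [B1], uniformly over $i\ge q$ with $\tau_i\le1$,
$$n\int_{\tau_{i-q}}^{\tau_i}du/G_u=q(1+o_p(1)).\tag{5.15}$$
All gaps between observations in $[0,1]$, including the last one, are $o_p(q/n)$. Telescoping therefore gives, uniformly over the cells,
$$\sum_{t_{l-1}<\tau_i\le t_l}N(\tau_i-\tau_{i-q})/q\ge1-O_p(Nq/n)=1-O_p(\log^{-2}n).$$
With probability tending to one, the weights $w_i$ actually used thus sum to one in every cell. By (5.15), they are also at most $2\rho^2\sup_{s\le\tau_i}G_s$ with probability tending to one.

Truncate the weights at this level and assign any missing mass to $X_{t_l}$. This changes the data with probability $o(1)$. The modified data are
$$Y_l=X_{t_{l-1}}+\int_{t_{l-1}}^{t_l}\Big(1-\sum_{t_{l-1}<\tau_i<s}w_i\Big)dX_s+\sum_{t_{l-1}<\tau_i\le t_l}w_i\epsilon_i .$$
The integrand is predictable with values in $[0,1]$, as [A3] requires.

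Each weight is known before its error. Condition on $\mathcal F^{(0)}\vee\mathcal F^n_{t_{l-1}}$. By [B2] and Burkholder's inequality, the last sum is centered, is uncorrelated across components, and has fourth moment $O_p(\rho^4)$ uniformly in $l$. Its conditional variance is $\rho^2$ times the conditional mean of
$$\chi_l=\rho^{-2}\sum_{t_{l-1}<\tau_i\le t_l}w_i^2\Upsilon_{\tau_i}.$$

The $\chi_l$ are bounded by a finite $\mathcal F^{(0)}$-measurable variable. Let $o_l$ be the oscillation of $(\Upsilon,G)$ on $[t_{l-2},t_l]$. By (5.15), there are constants $\eta_n\to0$, a finite $\mathcal F^{(0)}$-measurable $\Xi$, and events $F_n$ with $P(F_n)\to1$, on which
$$|\chi_l-\Upsilon_{t_l}G_{t_l}|\le\Xi(\eta_n+o_l)\qquad(l\ge2).$$

Doob's inequality gives
$$\max_lP(F_n^c\mid\mathcal F^{(0)}\vee\mathcal F^n_{t_{l-1}})\to^p0 .$$
Since the paths are càdlàg, only $O_p(1)$ of the $o_l$ exceed any fixed positive level. Hence [A3] holds with $\Upsilon G$ in place of $\Upsilon$.

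Theorem 3.3 now applies. As $\rho/\sqrt N=n^{-1/2}$, (4.1) yields (3.4). ∎

## References

[1] Altmeyer, R. and Bibinger, M. (2015). Functional stable limit theorems for quasi-efficient spectral covolatility estimators. *Stochastic Process. Appl.* 125.

[2] Barndorff-Nielsen, O.E., Hansen, P.R., Lunde, A. and Shephard, N. (2008). Designing realized kernels to measure the ex post variation of equity prices in the presence of noise. *Econometrica* 76.

[3] Bibinger, M., Hautsch, N., Malec, P. and Reiß, M. (2014). Estimating the quadratic covariation matrix from noisy observations: Local method of moments and efficiency. *Ann. Statist.* 42.

[4] Beveridge, S. and Nelson, C.R. (1981). A new approach to decomposition of economic time series into permanent and transitory components with particular attention to measurement of the business cycle. *J. Monetary Econ.* 7.

[5] Bibinger, M. and Winkelmann, L. (2015). Econometrics of co-jumps in high-frequency data with noise. *J. Econometrics* 184.

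[6] Christensen, K., Kinnebrock, S. and Podolskij, M. (2010). Pre-averaging estimators of the ex-post covariance matrix in noisy diffusion models with non-synchronous data. *J. Econometrics* 159.

[7] Clinet, S. and Potiron, Y. (2018). Efficient asymptotic variance reduction when estimating volatility in high frequency data. *J. Econometrics* 206.

[8] Corsi, F., Peluso, S. and Audrino, F. (2015). Missing in asynchronicity: A Kalman-EM approach for multivariate realized covariance estimation. *J. Appl. Econometrics* 30.

[9] Fraser, D.C. and Potter, J.E. (1969). The optimum linear smoother as a combination of two optimum linear filters. *IEEE Trans. Automat. Control* 14.

[10] Gill, R.D. and Levit, B.Y. (1995). Applications of the van Trees inequality: A Bayesian Cramér–Rao bound. *Bernoulli* 1.

[11] Gloter, A. and Jacod, J. (2001). Diffusions with measurement errors. I. Local asymptotic normality. *ESAIM Probab. Stat.* 5.

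[12] Holtz, S. (2018). Asymptotic efficiency for covariance estimation under noise and asynchronicity. arXiv:1809.02360.

[13] Jacod, J. and Mykland, P.A. (2015). Microstructure noise in the continuous case: Approximate efficiency of the adaptive pre-averaging method. *Stochastic Process. Appl.* 125.

[14] Jacod, J., Podolskij, M. and Vetter, M. (2010). Limit theorems for moving averages of discretized processes plus noise. *Ann. Statist.* 38.

[15] Jacod, J. and Protter, P. (2012). *Discretization of Processes*. Springer.

[16] Kalnina, I. and Linton, O. (2008). Estimating quadratic variation consistently in the presence of endogenous and diurnal measurement error. *J. Econometrics* 147.

[17] Koike, Y. (2016). Quadratic covariation estimation of an irregularly observed semimartingale with jumps and noise. *Bernoulli* 22, 1894–1936.

[18] Koike, Y. Time endogeneity and an optimal weight function in pre-averaging covariance estimation. arXiv:1403.7889.

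[19] Ogihara, T. (2018). Parametric inference for nonsynchronously observed diffusion processes in the presence of market microstructure noise. *Bernoulli* 24.

[20] Owens, J.P. and Steigerwald, D.G. (2006). Noise reduced realized volatility: A Kalman filter approach. *Advances in Econometrics* 20.

[21] Rao, C.R. (1971). Minimum variance quadratic unbiased estimation of variance components. *J. Multivariate Anal.* 1.

[22] Reiß, M. (2011). Asymptotic equivalence for inference on the volatility from noisy observations. *Ann. Statist.* 39.

[23] Serfling, R.J. (1970). Moment inequalities for the maximum cumulative sum. *Ann. Math. Statist.* 41.

[24] Shephard, N. and Xiu, D. (2017). Econometric analysis of multivariate realised QML: Estimation of the covariation of equity prices under asynchronous trading. *J. Econometrics* 201.

[25] Sun, Y. (2006). Best quadratic unbiased estimators of integrated variance in the presence of market microstructure noise. Working paper, University of California, San Diego.

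[26] Zhang, L. (2006). Efficient estimation of stochastic volatility using noisy observations: A multi-scale approach. *Bernoulli* 12.
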